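# Extended Topological Quantum Field Theories Without Relative Modularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Costantino–Geer–Patureau invariant of a non-degenerate relative pre-modular category extends to a graded extended topological quantum field theory (ETQFT). The answer is governed by a scalar $m$, the *index* of the category. The invariant, multiplied by $\lambda$ for each connected component, extends if and only if $\lambda$ is a positive integer multiple of $m$. In characteristic zero, $m$ is a positive integer, and it equals $1$ exactly for relative modular categories. Thus, in characteristic zero, every non-degenerate relative pre-modular category gives an ETQFT, and De Renzi's modularity hypothesis is necessary and sufficient for the original normalization to extend.

## Preface

Costantino, Geer, and Patureau-Mirand [CGP14] attached an invariant $\mathrm{CGP}_{\mathcal C}$ of admissible decorated closed 3-manifolds to every non-degenerate pre-modular $G$-category $\mathcal C$ relative to $(Z,X)$. For unrolled quantum $\mathfrak{sl}_2$, this invariant was extended to a graded TQFT in [BCGP16]. De Renzi [D17] asked for conditions under which $\mathrm{CGP}_{\mathcal C}$ extends to a graded ETQFT. He proved that one further hypothesis, *relative modularity*, is sufficient.

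Later work has concentrated on verifying this hypothesis, see for instance [DGP20, GPR21, PY26]. It can fail: Geer, Patureau-Mirand, and Rupert [GPR21] disproved it for categories of perturbative modules where it had been conjectured in [AGP21]. The theories built from finite ribbon categories in [DGGPR22, D21, D26] also assume modularity. We know of no earlier general extension of $\mathrm{CGP}_{\mathcal C}$ without relative modularity, and of no proof that the hypothesis is necessary.

For semisimple ungraded categories, the classical remedy is the modularization of Bruguières [B00] and Müger [M00]. This is the closest precedent for our result, but it does not carry over. The category $\mathcal C$ need not be abelian, and objects that are transparent in degree zero need not be transparent in other degrees. In fact, Section 5.2 gives an ETQFT that comes from no relative modular category with the same structure group.

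### Main results

Let $\Bbbk$ be an algebraically closed field, and let $\mathcal C$ be any non-degenerate pre-modular $G$-category relative to $(Z,X)$ over $\Bbbk$. In Definition 2.1 we extract its *index* $m\in\Bbbk$ from a single encircling operator. For $\lambda\in\Bbbk^*$, set
$$\mathrm{CGP}^{\lambda}(M):=\lambda^{b_0(M)}\,\mathrm{CGP}_{\mathcal C}(M),$$
where $b_0(M)$ is the number of connected components of $M$.

**Theorem A.** *The following are equivalent:*

1. *$\mathrm{CGP}^\lambda$ extends to a graded ETQFT on the 2-category of admissible cobordisms;*
2. *$\mathrm{CGP}^\lambda$ extends to a graded TQFT on admissible closed surfaces;*
3. *$\lambda=nm$ for some positive integer $n$.*

**Theorem B.** *If $\operatorname{char}\Bbbk=0$, then $m$ is a positive integer, and $m=1$ if and only if $\mathcal C$ is relative modular. If $\operatorname{char}\Bbbk=p>0$, then $m\in\mathbb F_p$.*

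In characteristic zero, therefore, $\mathrm{CGP}^m$ always extends to a graded ETQFT, while $\mathrm{CGP}_{\mathcal C}$ itself extends if and only if $\mathcal C$ is relative modular. In positive characteristic, $\mathrm{CGP}_{\mathcal C}$ extends if and only if $m\ne0$. We do not know whether $m=0$ actually occurs there.

The grading group $\tilde Z$ of our theory receives a homomorphism from $Z$ with finite cokernel. If $\mathcal C$ is relative modular, in any characteristic, then $m=1$ and $\tilde Z=Z$. So Theorem A contains the main theorem of [D17].

### Outline of the construction

Relative modularity is used in [D17] to prove an index 1 surgery relation. We show that non-degeneracy alone gives such a relation, once a suitable coupon is inserted and each connected component is weighted by $m$.

We then divide the category of closed surfaces by negligible morphisms. This is the universal construction of [BHMV95], in the tensor-categorical form used for instance in [KOK22]. The quotient $\mathcal E$ plays the role of the transparent objects of $\mathcal C_0$. When $m\neq0$, it is semisimple and finite up to the action of $Z$, and Deligne's theorem gives it a fiber functor. This produces a graded TQFT, which we extend to circles by a variant of De Renzi's graded extension. The converse rests on the partition combinatorics of Deligne's interpolation categories [De07].

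### Structure of the exposition

Chapter 1 collects what we need from [CGP14, D17]. Chapter 2 defines the index. Chapter 3 studies $\mathcal E$ and proves Theorem B. Chapter 4 constructs the ETQFT. Chapter 5 completes the proof of Theorem A and gives an example.

## 1. Admissible cobordisms and local moves

In this chapter we fix notation and recall the part of the existing theory that does not depend on modularity. Numbers in references to [D17] are those of the arXiv version.

### 1.1. Relative pre-modular categories

We follow [D17, Definitions 1.1 and 1.2]. Thus $\mathcal C=\bigoplus_{g\in G}\mathcal C_g$ is an additive ribbon linear category graded by an abelian group $G$. It carries a non-zero trace $\mathrm t$ on $\mathrm{Proj}(\mathcal C)$, and a monoidal functor $\sigma:Z\to\mathcal C_0$ with trivial twists that acts freely on isomorphism classes of simple objects.

The subset $X\subset G$ is symmetric, and no finite union of its translates covers $G$. Elements outside $X$ are *generic*, and every element of $G$ is a sum of two generic ones. For generic $g$, the category $\mathcal C_g$ is semisimple. Its simple objects are the $V_j\otimes\sigma(k)$, where $k\in Z$ and $j$ lies in a finite non-empty set $I_g$, and each $V_j$ has epic evaluation.

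We write $c^2_{U,U'}$ for the double braiding, $\mathrm{tr}_{\mathrm r}$ for the right partial trace, and $\mathrm d(U):=\mathrm t(\mathrm{id}_U)$. For $U\in\mathcal C_g$ we have $c^2_{U,\sigma(k)}=\psi(g,k)\,\mathrm{id}$, with $\psi$ bilinear. The Kirby color of generic index $g$ is $\Omega_g=\sum_{j\in I_g}\mathrm d(V_j)V_j$. Non-degeneracy means $\Delta_-\Delta_+\neq0$. We fix $\mathcal D$ with $\mathcal D^2=\Delta_-\Delta_+$, and set $\delta=\Delta_+/\mathcal D$.

We use the following facts from [D17, Chapter 1].

* The trace $\mathrm t$ is non-degenerate, $\mathrm d(V_j)\ne0$, and $\dim\sigma(k)=\pm1$.
* If $Q$ is projective and $U$ is generic and simple, then $\mathrm{id}_Q\otimes\mathrm{ev}:Q\otimes U\otimes U^*\to Q$ has a section. Equivalently, $\mathrm{tr}_{\mathrm r}(f)=\mathrm{id}_Q$ for some $f\in\mathrm{End}(Q\otimes U)$.

In particular, $-\otimes U$ is faithful on projective objects, and their morphism spaces are finite-dimensional.

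Fix once and for all a generic $g$ and an object $V$ among the $V_j$, $j\in I_g$. Set
$$d:=\mathrm d(V),\qquad P:=V\otimes V^*,\qquad a:=\mathrm{ev}:P\to\mathbb 1,\qquad b:=\mathrm{coev}:\mathbb 1\to P.$$
Then $a$ and $b$ span their morphism spaces, and $\mathrm t(ba)=d$.

Let $\mathcal P$ be the idempotent completion of $\mathrm{Proj}(\mathcal C_0)$. Every $Q\in\mathcal P$ is a retract of $Q\otimes P$, hence of a direct sum of objects $V_j\otimes V^*\otimes\sigma(k)$ with $j\in I_g$. So $\mathcal P$ is a Krull–Schmidt category with finitely many indecomposable objects up to the action of $Z$.

### 1.2. Admissible cobordisms

Let $\mathbf B$ be the symmetric monoidal 2-category $\mathbf{Cob}^{\mathrm{ad}}_{\mathcal C}$ of [D17, Chapter 2]. Its manifolds carry $G$-valued classes relative to base points. Surfaces also carry colored points and a Lagrangian, and 3-manifolds carry a colored ribbon graph and a signature defect. We write $\circ$ and $*$ for horizontal and vertical composition.

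Every component that misses the incoming boundary must contain a projective color or a curve on which the class is generic. A morphism is *strongly admissible* if all its components do. This holds for all 1-morphisms with source $\varnothing$ and all 2-morphisms between them. We put $\mathcal S:=\mathbf B(\varnothing,\varnothing)$, the category of admissible closed surfaces, and write its composition by juxtaposition.

Let $M$ be closed and connected, with graph $T$ and defect $n$. After stabilization, $M$ has a surgery presentation $L$ whose $\ell$ components all have generic meridians. Coloring them with the corresponding Kirby colors, one has [D17, Proposition 3.1]
$$\mathrm{CGP}_{\mathcal C}(M)=\mathcal D^{-1-\ell}\,\delta^{\,n-\mathrm{sgn}(L)}F'_{\mathcal C}(L\cup T),\tag{1.1}$$
where $F'_{\mathcal C}$ is the graph invariant defined by $\mathrm t$. The invariant is extended multiplicatively to disconnected manifolds.

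Let $\tilde Z$ be an abelian group with a symmetric bilinear map $\gamma:\tilde Z\times\tilde Z\to\{\pm1\}$. A *graded TQFT* is a symmetric monoidal functor from $\mathcal S$ to finite-dimensional $\tilde Z$-graded vector spaces with the $\gamma$-braiding. A *graded ETQFT* is a symmetric monoidal 2-functor from $\mathbf B$ to complete $\tilde Z$-graded linear categories [D17, Appendix E].

An ETQFT restricts to a TQFT, because graded endofunctors of the unit category are given by tensoring with a finite-dimensional graded vector space. Either kind of theory *extends* an invariant if closed 3-manifolds act by that invariant.

**Lemma 1.1.** *Every 1-morphism $\Sigma:\varnothing\to\Gamma$ has a right adjoint $\overline\Sigma$, with unit and counit supported on $\Sigma\times I$. In particular, $\mathcal S$ is rigid.*

*Proof.* Let $\overline\Sigma$ be $\Sigma$ with reversed orientation. Bending $\Sigma\times I$, with the product graph and the pulled-back class, gives $\eta:\mathrm{id}_\varnothing\Rightarrow\overline\Sigma\circ\Sigma$ and $\varepsilon:\Sigma\circ\overline\Sigma\Rightarrow\mathrm{id}_\Gamma$. Both are strongly admissible because $\Sigma$ is. The two zigzag composites are identities up to signature defect. Adjust the defect of $\eta$ so that one of them is the identity. The other is then an invertible idempotent, so it is the identity too. ∎

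The categorical trace of an endomorphism $y$ in $\mathcal S$ is a closed manifold, its *closure* $\mathrm{cl}(y)$.

### 1.3. Local moves

Let $y,y'$ be linear combinations of *connected* strongly admissible 2-morphisms with the same source and target. We write $y\approx y'$ if substituting one for the other never changes $\mathrm{CGP}_{\mathcal C}$ of a closed 2-morphism. Such a substitution does not change $b_0$, so it also preserves $\mathrm{CGP}^\lambda$.

The following moves give equivalences:

* isotopies, skein relations in a ball, and projective or generic stabilizations;
* trading a change of signature defect for a power of $\delta$;
* trading a surgery along a knot with generic meridian for the Kirby color on that knot and a factor $\mathcal D^{-1}$, with the change of defect prescribed by (1.1).

These are Proposition 3.1, Remark 4.1, and the index 2 case of Proposition 4.1 in [D17]. They follow from (1.1), and their proofs do not use modularity. The next lemma is the connected case of [D17, Lemmas 4.3 and 4.5].

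**Lemma 1.2.** *Let $M:\Sigma\Rightarrow\Sigma'$ be a connected 2-morphism between 1-morphisms $\varnothing\to\Gamma$.*

1. *Given any connected cobordism with the same boundary, $M$ is equivalent to a combination of decorations of that cobordism. Each decoration can be taken to have an edge colored $V$ and a prescribed defect.*
2. *$M$ is equivalent to a combination of composites $\Sigma\Rightarrow\Delta\Rightarrow\Sigma'$. Here $\Delta$ is a union of discs bounded by $\Gamma$ if $\Gamma\neq\varnothing$, and a sphere otherwise. Each component of $\Delta$ has one marked point, with a projective color.*

*Proof.* (1) After stabilization, $M$ is obtained from the given cobordism by surgery on a link with generic meridians [D17, Section 3.2]. Trade the surgeries for Kirby colors, and stabilize once more to create an edge colored $V$.

(2) Apply (1) to a union of two connected cobordisms glued along the underlying surface of $\Delta$. Push the $V$-edge across each component of $\Delta$, and fuse the strands crossing that component into one strand. Its color is projective. Choose base points at the middle level and lift the class to a class relative to them. The decoration is now a composite. ∎

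## 2. The index

In this chapter we study the operator obtained by encircling a projective object with a Kirby color. We show that the unit object always occurs in its image, and we define the index from the corresponding coefficient.

### 2.1. 2-Spheres

For $Q\in\mathrm{Proj}(\mathcal C_0)$, let $\mathbb S_Q$ be the sphere with one base point and one point colored $Q$. For $f:Q\to Q'$ and $h\in G$, let $\mathbb I_h(f):\mathbb S_Q\to\mathbb S_{Q'}$ be the cylinder with a coupon $f$ and *holonomy* $h$. This means that its class takes the value $h$ on the vertical arc joining the base points. Put $\mathbb I(f):=\mathbb I_0(f)$.

Since $\mathrm t$ is non-degenerate, there is a unique $N_h(Q)\in\mathrm{End}(Q)$ such that
$$\mathrm t(N_h(Q)f)=\mathcal D^2\,\mathrm{CGP}_{\mathcal C}(\mathrm{cl}\,\mathbb I_h(f))\qquad\text{for all }f\in\mathrm{End}(Q).\tag{2.1}$$
Cyclicity of closures shows that $N_h$ is natural in $Q$, so it extends to $\mathcal P$. The closure in (2.1) is surgery on a 0-framed unknot. For generic $h$, formula (1.1) therefore gives
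$$N_h(Q)=\sum_{j\in I_h}\mathrm d(V_j)\,\mathrm{tr}_{\mathrm r}(c^2_{Q,V_j}),\tag{2.2}$$
where we orient the vertical arc so that $h$, rather than $-h$, appears on the right.

In this notation, $\mathcal C$ is *relative modular* if, for all generic $g',h$ and all $i,j\in I_{g'}$,
$$\mathrm d(V_i)\,N_h(V_i\otimes V_j^*)=\delta_{ij}\,\mathcal D^2\;\mathrm{coev}\circ\mathrm{ev}.\tag{2.3}$$
See [D17, Definition 1.3 and Proposition 1.2].

**Lemma 2.1.** *Let $Q,Q'\in\mathrm{Proj}(\mathcal C_0)$ and $h,h'\in G$.*

1. *For $U\in\mathcal C_{h'}$, we have $c^2_{Q,U}(N_h(Q)\otimes\mathrm{id}_U)=N_{h+h'}(Q)\otimes\mathrm{id}_U$.*
2. *There is $\rho_{h'}\in\mathrm{End}(Q)$, independent of $h$, with $\mathbb I_{h+h'}(\mathrm{id})\approx\mathbb I_h(\rho_{h'})$. Hence $N_{h+h'}(Q)=N_h(Q)\rho_{h'}$.*
3. *If $h'$ is generic, then every $s:Q\to Q\otimes Q'$ satisfies*
$$(N_h(Q)\otimes\mathrm{id}_{Q'})\,s\,N_{h'}(Q)=(N_{h+h'}(Q)\otimes N_{h'}(Q'))\,s.$$
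4. *$N_0(Q\otimes\sigma(k))=N_0(Q)\otimes\mathrm{id}_{\sigma(k)}$.*

*The algebraic identities also hold in $\mathcal P$.*

*Proof.* Let $f\in\mathrm{End}(Q\otimes U)$. The $U$-edge in the diagram of $\mathrm{tr}_{\mathrm r}(c^2_{Q,U}f)$ is the band sum of the $U$-edge of $\mathrm{tr}_{\mathrm r}(f)$ with a meridian of the outgoing $Q$-edge. This meridian bounds a disc in a level sphere that misses the graph and meets the vertical arc once. Pushing the edge across the disc gives
$$\mathbb I_h(\mathrm{tr}_{\mathrm r}(c^2_{Q,U}f))\approx\mathbb I_{h+h'}(\mathrm{tr}_{\mathrm r}f).\tag{2.4}$$
After closing up, and for generic $h$ and $h+h'$, this is the handle slide of [CGP14, Lemma 5.9].

Taking closures in (2.4) gives (1), by the partial trace property and non-degeneracy of $\mathrm t$. For generic $h'$, take $U$ simple and $\mathrm{tr}_{\mathrm r}f=\mathrm{id}_Q$ to obtain (2). The general case follows by writing $h'$ as a sum of two generic elements.

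By (1), on the image of $N_h(Q)\otimes\mathrm{id}_{Q'}$, the strand $Q$ can be removed from a circle of index $h'$ at the cost of replacing $N_h$ with $N_{h+h'}$. By (2.2), this says
$$N_{h'}(Q\otimes Q')(N_h(Q)\otimes\mathrm{id})=N_{h+h'}(Q)\otimes N_{h'}(Q').$$
Naturality of $N_{h'}$ now gives (3).

Finally, for generic $h$, formula (2.2) gives $N_h(Q\otimes\sigma(k))=\psi(h,k)N_h(Q)\otimes\mathrm{id}$. Apply (1) with a simple $U\in\mathcal C_{-h}$. The factors $\psi(h,k)$ and $\psi(-h,k)$ cancel, which proves (4). All the identities pass to retracts. ∎

By (2), the operators $N_h(Q)$ divide each other, so they annihilate the same morphisms.

For $f:Q_1\otimes\dots\otimes Q_n\to Q'$, with $n\ge0$, define
$$\mathbb Y(f):\mathbb S_{Q_1}\sqcup\dots\sqcup\mathbb S_{Q_n}\to\mathbb S_{Q'}$$
to be a ball with $n$ smaller balls removed, containing a single coupon $f$. Its class vanishes on $n$ standard arcs joining the inner base points to the outer one.

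**Lemma 2.2.** *Every connected cobordism between these surfaces is equivalent to some $\mathbb Y(f)$. The same holds with any other prescribed holonomies on the arcs, and for cobordisms in the opposite direction.*

*Proof.* By Lemma 1.2(1), we may assume that the support is the holed ball. The complement of a neighborhood of the arcs is a ball, so an isotopy and a skein relation reduce the graph to one coupon. The class is then determined by its values on the arcs. These can be changed at will by applying Lemma 2.1(2) in collars of the inner spheres. ∎

### 2.2. The unit channel

The next identity is where the existence of the invariant, and hence non-degeneracy, enters.

**Lemma 2.3.** $\displaystyle\sum_{j\in I_g}\mathrm d(V_j)\,\mathrm t\big(N_0(V_j\otimes V^*)\big)=\mathcal D^2d.$

*Proof.* Consider $S^2\times S^1$ with holonomy zero and two parallel vertical strands. Orient the first upwards and color it $\Omega_g$. Orient the second downwards and color it $V$. By (2.1), the invariant is $\mathcal D^{-2}$ times the sum in the statement.

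The class vanishes on the longitude of the first strand. Surgery on that strand gives $S^3$, in which the second strand is a 0-framed unknot. No power of $\delta$ appears, since the 0-framed unknot and the 0-framed Hopf link both have signature zero. Hence the invariant is also $\mathcal D\cdot\mathcal D^{-1}d=d$. ∎

**Lemma 2.4.** *If $f\in\mathrm{End}(P)$ satisfies $N_0(P)f=0$, then $af=0$.*

*Proof.* Otherwise we may rescale $f$ so that $af=a$. Fix a generic $h$. By Lemma 2.3, there is $Q$ with $n:=N_h(Q)\ne0$. Let $s$ be a section of $\mathrm{id}_Q\otimes a$. Then $s':=(\mathrm{id}_Q\otimes f)s$ is another section.

The algebra $\mathrm{End}(Q\otimes V)$ is semisimple, so $n\otimes\mathrm{id}_V$ has a generalized inverse. Tensoring it with $V^*$ gives $w\in\mathrm{End}(Q\otimes P)$ such that
$$(n\otimes\mathrm{id}_P)\,w\,(n\otimes\mathrm{id}_P)=n\otimes\mathrm{id}_P.$$
Put $\varphi:=(\mathrm{id}_Q\otimes a)\,w\,(n\otimes\mathrm{id}_P)\,s'$. Then $n\varphi=n$. On the other hand, Lemma 2.1(3) gives
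$$(n\otimes\mathrm{id}_P)\,s'\,n=(N_{2h}(Q)\otimes N_h(P)f)\,s=0,$$
so $\varphi n=0$. Since $n$ is central in $\mathrm{End}(Q)$, we get $n=0$, a contradiction. ∎

Multiplication by $N_0(P)$ is self-adjoint for the trace form on $\mathrm{End}(P)$. By Lemma 2.4, $ba$ is orthogonal to its kernel, so $ba$ lies in its image. Choose $u\in\mathrm{End}(P)$ such that
$$N_h(P)\,u=\mathcal D^2d^{-1}\,ba\tag{2.5}$$
holds for $h=0$. It then holds for every $h$, by Lemma 2.1(1), because $ba$ factors through $\mathbb 1$.

**Definition 2.1.** The *index* of $\mathcal C$ is the scalar $m$ defined by $au=ma$.

By Lemma 2.4, $m$ does not depend on the choice of $u$. If $\mathcal C$ is relative modular, then $u=\mathrm{id}$ is a solution and $m=1$.

## 3. The category of closed surfaces

In this chapter we divide $\mathcal S$ by negligible morphisms and determine the structure of the quotient. We allow $m=0$ until the end of Section 3.2.

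### 3.1. Index 1 surgery

For an endomorphism $y$ in $\mathcal S$ with non-empty closure, set
$$\tau(y):=m^{\,b_0(\mathrm{cl}\,y)-1}\,\mathrm{CGP}_{\mathcal C}(\mathrm{cl}\,y),$$
with $0^0=1$, and extend linearly. Let $\beta:\varnothing\to\mathbb S_P$ and $\beta':\mathbb S_P\to\varnothing$ be the balls with coupons $b$ and $a$. Put
$$\kappa:=\mathrm{CGP}_{\mathcal C}(\beta'\beta)=\mathcal D^{-1}d,\qquad x:=\kappa\,\mathbb I(u).$$

**Lemma 3.1.** *For every $y:\mathbb S_P\to\mathbb S_P$, we have $\tau(yx)=\tau(y\beta\beta')$.*

*Proof.* Closed components of $y$ contribute the same factor to both sides, so we discard them. If $y$ is connected, Lemma 2.2 reduces us to $y=\mathbb I(f)$. By (2.1) and (2.5),
$$\tau(yx)=\kappa\,\mathcal D^{-2}\,\mathrm t(N_0(P)uf)=\mathcal D^{-1}\mathrm t(baf)=\tau(y\beta\beta').$$
If $y$ has two components, Lemma 2.2 reduces us to $y=\beta\beta'$. Then
$$\tau(yx)=\kappa\,\mathcal D^{-1}\mathrm t(bau)=m\kappa^2=\tau(\beta\beta'\beta\beta').\qquad∎$$

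Let $\Sigma,\Sigma'\in\mathcal S$ be not both empty. A combination $y$ of cobordisms $\Sigma\to\Sigma'$ is *negligible* if $\tau(y'y)=0$ for all $y':\Sigma'\to\Sigma$. Let $H(\Sigma,\Sigma')$ be the space of combinations modulo negligible ones. Equivalent combinations agree in $H$.

Non-empty surfaces and the spaces $H$ form a linear category. We denote its additive idempotent completion by $\mathcal E$. By construction, $\tau$ is a non-degenerate trace on $\mathcal E$.

**Lemma 3.2.**

1. *$H(\Sigma,\Sigma')$ is spanned by connected cobordisms.*
2. *The assignment $\mathbb Y(f)\mapsto f\circ(N_0(Q_1)\otimes\dots\otimes N_0(Q_n))$ is a natural isomorphism*
$$H(\mathbb S_{Q_1}\sqcup\dots\sqcup\mathbb S_{Q_n},\mathbb S_{Q'})\cong\mathrm{Hom}(Q_1\otimes\dots\otimes Q_n,Q')\circ(N_0(Q_1)\otimes\dots\otimes N_0(Q_n)).$$
3. *Let $J$ be the ideal of morphisms of $\mathcal P$ annihilated by $N_0$. Then $Q\mapsto\mathbb S_Q$, $f\mapsto\mathbb I(f)$ induces an equivalence $\mathcal P/J\simeq\mathcal E$.*

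*Proof.* (1) By Lemma 1.2(1), we may assume that every component has an edge colored $V$. Two small balls centered on such edges form a copy of $\beta\beta'$. By Lemma 3.1, this copy can be replaced with $x$, which joins the two components. Repeat.

(2) By (1) and Lemma 2.2, the $\mathbb Y(f)$ span. It suffices to test them against holed balls in the opposite direction, with a coupon $f'$ and a generic holonomy on each arc. The closure is surgery on an $n$-component 0-framed unlink. For a suitable generic $h$, its invariant is
$$\mathcal D^{-1-n}\,\mathrm t\big(f\,(N_h(Q_1)\otimes\dots\otimes N_h(Q_n))\,f'\big).$$
The claim follows from non-degeneracy of $\mathrm t$ and Lemma 2.1(2).

(3) The functor is fully faithful by the case $n=1$. By (1) and Lemma 1.2(2), every non-empty surface is a retract of a direct sum of spheres $\mathbb S_Q$. Finally, $\mathcal P/J$ is idempotent complete, because idempotents lift along surjections of finite-dimensional algebras. ∎

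From now on we write $\mathbb S_Q$ for all $Q\in\mathcal P$, and we put $A_j:=\mathbb S_{V_j\otimes V^*}$. Lemma 2.3 becomes
$$\sum_{j\in I_g}\mathrm d(V_j)\,\tau(\mathrm{id}_{A_j})=d.\tag{3.1}$$
By Lemma 2.1(4), the functor $-\otimes\sigma(k)$ induces an autoequivalence $\Theta_k$ of $\mathcal E$, and
$$\tau(\mathrm{id}_{\Theta_kA})=\dim\sigma(k)\,\tau(\mathrm{id}_A).\tag{3.2}$$
The category $\mathcal E$ has finitely many indecomposable objects up to the $\Theta_k$.

### 3.2. Non-vanishing of the index

**Proposition 3.1.** *If $\operatorname{char}\Bbbk=0$, then $m\neq0$.*

*Proof.* By (3.2) and finiteness, the values of $\tau$ on idempotents of $\mathcal E$ lie in a finitely generated subgroup $\Lambda\subset\Bbbk$. By (3.1), some sphere $A=A_j$ has $\nu:=\tau(\mathrm{id}_A)\neq0$.

The symmetric group acts on $A^{\sqcup n}$. The closure of a permutation with $r$ cycles consists of $r$ copies of $\mathrm{cl}(\mathrm{id}_A)$, so its value under $\tau$ is $m^{r-1}\nu^r$. If $m=0$, only the $(n-1)!$ cycles of length $n$ contribute to the symmetrizing idempotent, whose value is then $\nu/n$. Thus $\nu/n\in\Lambda$ for all $n$. This is impossible, since $\Lambda$ is free abelian and $\nu\ne0$. ∎

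For the rest of this chapter we assume $m\neq0$. Then $m\tau(y)=\mathrm{CGP}^m(\mathrm{cl}\,y)$, and $\mathrm{CGP}^m$ is multiplicative. Setting $H(\varnothing,\varnothing)=\Bbbk$, we obtain the quotient of the linearization of $\mathcal S$ by the tensor ideal of negligible morphisms for $\mathrm{CGP}^m$.

In this quotient $\beta'\beta=m\kappa\neq0$. So $\varnothing$ is a retract of $\mathbb S_P$, and adding it does not change the completion. Hence $\mathcal E$ is a rigid symmetric monoidal category with $\mathrm{End}(\mathbb 1)=\Bbbk$ and categorical trace $m\tau$. The functor $\mathcal S\to\mathcal E$ is symmetric monoidal and sends a closed manifold $M$ to $\mathrm{CGP}^m(M)$.

### 3.3. Semisimplicity

The next lemma computes traces of $\mathcal E$ inside the semisimple category $\mathcal C_g$.

**Lemma 3.3.** *For $Q\in\mathcal P$, there is an idempotent $e\in\mathrm{End}(Q\otimes V)$ with the following properties.*

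1. *For every morphism $\varphi$ into $Q\otimes V$, we have $e\varphi=0$ if and only if $(N_0(Q)\otimes\mathrm{id}_V)\varphi=0$.*
2. *For every $f\in\mathrm{End}(Q)$, we have $\mathrm t(e\,(f\otimes\mathrm{id}_V))=d\,m\,\tau(\mathbb I(f))$.*

*Proof.* Let $s$ be a section of $\mathrm{id}_Q\otimes a$, and let $\mathrm{ev}':V^*\otimes V\to\mathbb 1$ be the other evaluation. Define
$$w:=(\mathrm{id}_{Q\otimes V}\otimes\mathrm{ev}')\circ\big(((\mathrm{id}_Q\otimes u)s)\otimes\mathrm{id}_V\big)\in\mathrm{End}(Q\otimes V).$$
Then $\mathrm{tr}_{\mathrm r}(w)=(\mathrm{id}_Q\otimes au)s=m\,\mathrm{id}_Q$.

Write $n_h:=N_h(Q)\otimes\mathrm{id}_V$. For generic $h'$, Lemma 2.1(3), equation (2.5), and the zigzag identity give
$$n_0\,w\,n_{h'}=\mathcal D^2d^{-1}n_{h'}.$$
Composing with $\rho_{-h'}\otimes\mathrm{id}_V$ gives $n_0wn_0=\mathcal D^2d^{-1}n_0$. So $e:=\mathcal D^{-2}d\,wn_0$ satisfies $n_0e=n_0$. This shows that $e$ is idempotent and proves (1). Finally,
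$$\mathrm t(e(f\otimes\mathrm{id}_V))=\mathcal D^{-2}d\;\mathrm t(\mathrm{tr}_{\mathrm r}(w)N_0(Q)f)=d\,m\,\tau(\mathbb I(f)).\qquad∎$$

**Proposition 3.2.** *The category $\mathcal E$ is semisimple, and its simple objects have non-zero dimension. For every $A\in\mathcal E$,*
$$d\cdot\dim A=\sum_{j\in I_g}\sum_{k\in Z}\mathrm d(V_j)\,\dim\sigma(k)\,\dim_\Bbbk\mathcal E(\Theta_kA_j,A).\tag{3.3}$$

*Proof.* Suppose that $\mathbb I(f)\in\mathrm{End}(\mathbb S_Q)$ is nilpotent, so that $N_0(Q)f^r=0$ for some $r$. By Lemma 3.3(1) and naturality of $N_0$, we have $e(f\otimes\mathrm{id})(1-e)=0$. Hence
$$(e(f\otimes\mathrm{id}))^r=e(f^r\otimes\mathrm{id})=0.$$
A trace on the semisimple algebra $\mathrm{End}(Q\otimes V)$ vanishes on nilpotents. So $\tau(\mathbb I(f))=0$ by Lemma 3.3(2).

Since $\tau$ is non-degenerate, every endomorphism algebra of $\mathcal E$ has zero radical, and $\mathcal E$ is semisimple. Non-degeneracy also gives $\tau(\mathrm{id}_W)\ne0$ for simple $W$.

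Now let $A=\mathbb S_Q$ and $U=V_j\otimes\sigma(k)$. By Lemma 3.3(1), the multiplicity of $U$ in the image of $e$ is the rank of composition with $N_0(Q)$ on
$$\mathrm{Hom}(U,Q\otimes V)\cong\mathrm{Hom}(U\otimes V^*,Q).$$
By Lemma 3.2, this rank is $\dim_\Bbbk\mathcal E(\Theta_kA_j,A)$. So the right-hand side of (3.3) is $\mathrm t(e)$, which equals $d\cdot\dim A$ by Lemma 3.3(2). ∎

### 3.4. The periodicity group

Set $\sigma_k:=\Theta_k\mathbb 1$ and $Z_+:=\{k\in Z:\dim\sigma(k)=1\}$. For a simple $W\in\mathcal E$, let $Z_W$ be the stabilizer of its isomorphism class under the $\Theta_k$.

**Proposition 3.3.**

1. *We have $\Theta_kA\cong\sigma_k\otimes A$ for all $A\in\mathcal E$. The $\sigma_k$ are invertible and pairwise non-isomorphic, and $\dim\sigma_k=\dim\sigma(k)$.*
2. *Each $Z_W$ is a finite subgroup of $Z_+$ whose order is invertible in $\Bbbk$. Summing over representatives of the finitely many $Z$-orbits of simple objects, we have*
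$$m=\sum_W\frac{(\dim W)^2}{|Z_W|}.\tag{3.4}$$

*Proof.* (1) By naturality, Lemma 3.2(2) holds for objects of $\mathcal P$. For $n=2$, its right-hand side is unchanged, up to isomorphism, when $Q_1$ and $Q'$ are both tensored with $\sigma(k)$. Hence
$$\mathcal E(\Theta_kA'\otimes A,\Theta_kA'')\cong\mathcal E(A'\otimes A,A'').$$
Taking $A'=\mathbb 1$ and using semisimplicity gives $\sigma_k\otimes A\cong\Theta_kA$. In particular $\sigma_k\otimes\sigma_l\cong\sigma_{k+l}$. The dimension of $\sigma_k$ is given by (3.2).

For any generic $g'$ and $i,j\in I_{g'}$, the case $n=0$ of Lemma 3.2(2) gives
$$\dim_\Bbbk\mathcal E(\sigma_k,\mathbb S_{V_i\otimes V_j^*})=\dim_\Bbbk\mathrm{Hom}(\mathbb 1,V_i\otimes V_j^*\otimes\sigma(-k))=\delta_{ij}\delta_{k0}.\tag{3.5}$$
So $\sigma_k\cong\mathbb 1$ only for $k=0$.

(2) If $k\in Z_W$, then $\sigma_k$ is a summand of $W\otimes W^*$, so $Z_W$ is finite. Also $k\in Z_+$, because $\dim W\neq0$. Grouping the terms of (3.3) by cosets gives
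$$d\cdot\dim W=|Z_W|\sum_{j\in I_g}\sum_{k\in Z/Z_W}\mathrm d(V_j)\dim\sigma(k)\,[A_j:\Theta_{-k}W],$$
where brackets denote multiplicities. In particular $|Z_W|\neq0$ in $\Bbbk$.

Multiply this identity by $\dim W/|Z_W|$ and sum over orbits. The right-hand side becomes $\sum_j\mathrm d(V_j)\dim A_j$, which is $md$ by (3.1). Dividing by $d$ gives (3.4). ∎

### 3.5. The fiber functor

We use the following result. *A symmetric fusion category of non-zero global dimension admits a linear symmetric monoidal functor to super vector spaces, or to vector spaces in characteristic 2. In characteristic zero, it is equivalent to $\mathrm{Rep}(K,z)$ for a finite group $K$ and a central element $z$ with $z^2=1$, which acts as parity. Its global dimension is then $|K|$.* For characteristic zero see [De02, Corollaire 0.8]. For positive characteristic see [O20, Section 2.4], together with [E18].

**Proposition 3.4.** *The category $\mathcal E$ admits a linear symmetric monoidal functor $\omega$ to finite-dimensional super vector spaces. In characteristic zero, $m$ is a positive integer.*

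*Proof.* For $k\in Z_+$, the invertible object $\sigma_k$ has dimension $1$, hence trivial self-braiding. By the classification of pointed braided categories [JS93], the assignment $k\mapsto\sigma_k$ can be made into a symmetric monoidal functor on $Z_+$.

Let $\mathcal E'$ be the idempotent completion of the resulting orbit category. It has the objects of $\mathcal E$ and the morphism spaces
$$\bigoplus_{k\in Z_+}\mathcal E(A,A'\otimes\sigma_k).$$
It is rigid and symmetric, and $\mathrm{End}(\mathbb 1)=\Bbbk$.

The endomorphism algebra in $\mathcal E'$ of a simple $W\in\mathcal E$ is a twisted group algebra of $Z_W$. By Proposition 3.3(2), it is a product of matrix algebras, say of sizes $n_i$, with $\sum n_i^2=|Z_W|$. So $\mathcal E'$ is a fusion category.

The categorical trace vanishes on the components of non-zero degree of this algebra. It is therefore $\dim W/|Z_W|$ times the trace of the regular representation. The distinct simple summands of $W$ in $\mathcal E'$ thus have dimensions $n_i\dim W/|Z_W|$, whose squares add up to $(\dim W)^2/|Z_W|$.

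Each $Z$-orbit splits into $[Z:Z_+]$ orbits of $Z_+$. By (3.4), the global dimension of $\mathcal E'$ is $[Z:Z_+]\,m$. This is non-zero, since $[Z:Z_+]\le2$ and $Z_+=Z$ in characteristic 2. The quoted result gives a functor on $\mathcal E'$, and we let $\omega$ be its restriction to $\mathcal E$.

In characteristic zero we get $m=|K|/[Z:Z_+]$. If $Z_+\ne Z$, there is an object of dimension $-1$, so $z\neq1$ and $|K|$ is even. Hence $m$ is a positive integer. ∎

*Proof of Theorem B.* In characteristic $p$, either $m=0$, or the existence of $\omega$ shows that all terms of (3.4) lie in $\mathbb F_p$.

In characteristic zero, $m$ is a positive integer by Propositions 3.1 and 3.4. We have already seen that relative modularity implies $m=1$.

Conversely, suppose $m=1$. All terms of (3.4) are positive, and the orbit of $\mathbb 1$ contributes $1$. So the $\sigma_k$ are the only simple objects of $\mathcal E$.

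Let $Q=V_i\otimes V_j^*$, with $i,j\in I_{g'}$ and $g'$ generic. If $i\neq j$, then (3.5) gives $\mathbb S_Q=0$, that is, $N_h(Q)=0$. If $i=j$, then (3.5) gives $\mathbb S_Q\cong\mathbb 1$. The balls $\beta_i,\beta_i'$ with coupons $\mathrm{coev},\mathrm{ev}$ satisfy $\beta_i'\beta_i=\mathcal D^{-1}\mathrm d(V_i)$, and hence $\beta_i\beta_i'=\mathcal D^{-1}\mathrm d(V_i)\,\mathrm{id}$ in $\mathcal E$. For all $f\in\mathrm{End}(Q)$ and $h\in G$, it follows that
$$\mathrm d(V_i)\,\mathrm t(N_h(Q)f)=\mathcal D^3\,\tau(\mathbb I_h(f)\beta_i\beta_i')=\mathcal D^2\,\mathrm t(\mathrm{coev}\circ\mathrm{ev}\circ f).$$
Since $\mathrm t$ is non-degenerate, this is (2.3). ∎

We finish by refining the grading of $\omega$. Let $\mathcal U$ be the abelian group generated by the classes of simple objects of $\mathcal E$, with relations $[W]+[W']=[W'']$ whenever $W''$ is a summand of $W\otimes W'$. Place the part of $\omega(W)$ of parity $i$ in degree $([W],i)\in\mathcal U\times\mathbb Z/2$.

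Let $\tilde Z$ be the subgroup of degrees that occur, and let $\gamma$ be the Koszul sign. Then $\omega$ is a symmetric monoidal functor to $\tilde Z$-graded vector spaces. The homomorphism $k\mapsto\deg\omega(\sigma_k)$ has finite cokernel, because there are finitely many orbits of simple objects.

If $\mathcal C$ is relative modular, then $A_j=0$ for $V_j\ne V$. Moreover $\mathbb S_P\cong\mathbb 1$, by Lemma 3.1 with $u=\mathrm{id}$. The simple objects are then exactly the $\sigma_k$, and $\tilde Z=Z$.

## 4. Symmetric monoidality

In this chapter we pass from closed surfaces to circles. Call a graded TQFT $\mathbb V$ *local* if $\mathbb V(y)=\mathbb V(y')$ whenever $y\approx y'$. We show that every local TQFT extends, and then apply this to the fiber functor of Chapter 3.

### 4.1. Graded extensions

Fix a local graded TQFT $\mathbb V$. For an object $\Gamma$ of $\mathbf B$, define a graded linear category $\mathbb A(\Gamma)$ as follows. Its objects are the 1-morphisms $\Sigma:\varnothing\to\Gamma$. The morphisms from $\Sigma$ to $\Sigma'$ are spanned by symbols
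$$[M,v],\qquad S\in\mathcal S,\quad M:S\sqcup\Sigma\Rightarrow\Sigma',\quad v\in\mathbb V(S).$$
These symbols are linear in $v$ and have the degree of $v$. They are subject to the relations
$$[M*(y\sqcup\mathrm{id}_\Sigma),v]=[M,\mathbb V(y)v]\tag{4.1}$$
for all morphisms $y$ of $\mathcal S$. Composition is given by
$$[M',v']\,[M,v]:=[M'*(\mathrm{id}_{S'}\sqcup M),\,v'\otimes v].$$

A 1-morphism $\Phi:\Gamma\to\Gamma'$ acts by $\Sigma\mapsto\Phi\circ\Sigma$ and $[M,v]\mapsto[\mathrm{id}_\Phi\circ M,v]$. A 2-morphism $Y:\Phi\Rightarrow\Phi'$ acts by the components $[Y\circ\mathrm{id}_\Sigma,1]$.

Let $\iota:\Bbbk\to\mathbb A(\varnothing)$ select the empty surface. Define
$$\mu:\mathbb A(\Gamma_1)\boxtimes\mathbb A(\Gamma_2)\to\mathbb A(\Gamma_1\sqcup\Gamma_2)$$
by disjoint union on objects, and on morphisms by
$$[M_1,v_1]\otimes[M_2,v_2]\mapsto[M_1\sqcup M_2,\,v_1\otimes v_2].$$
In these formulas, the closed surfaces $S$ are moved to the front by the canonical isomorphisms, keeping their relative order.

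**Lemma 4.1.** *These data make $\mathbb A$ a lax symmetric monoidal 2-functor to graded linear categories, with invertible coherence cells.*

*Proof.* The formulas respect (4.1) by the interchange law. To see that $\mu$ is a functor, compare the two relevant composites. They contain the closed surfaces in the orders $S_1',S_2',S_1,S_2$ and $S_1',S_1,S_2',S_2$. Since $\mathbb V$ is symmetric, (4.1) converts the transposition into the sign $\gamma$ that occurs in the composition of $\mathbb A(\Gamma_1)\boxtimes\mathbb A(\Gamma_2)$.

The representable 2-functor $\mathbf B(\varnothing,-)$ is lax symmetric monoidal under disjoint union. The functors $\mathbf B(\varnothing,\Gamma)\to\mathbb A(\Gamma)$ given by $M\mapsto[M,1]$ are the identity on objects, and they intertwine all the functors defined above. Define the components of each coherence cell of $\mathbb A$ as the images of those of $\mathbf B(\varnothing,-)$. The coherence axioms are equations between composites of components, so they are inherited.

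It remains to check naturality with respect to the symbols $[M,v]$. A coherence cell compares two ways of assembling surfaces $\Sigma_1,\dots,\Sigma_r$ with fixed cobordisms. It is the mapping cylinder of the canonical diffeomorphism between the results, and it is natural with respect to 2-morphisms $M_i:S_i\sqcup\Sigma_i\Rightarrow\Sigma_i'$ of $\mathbf B$.

Once the $S_i$ are moved to the front, its component at $(S_i\sqcup\Sigma_i)_i$ is the disjoint union of a permutation of the $S_i$ and its component at $(\Sigma_i)_i$. Relation (4.1) transfers this permutation to the vectors $v_i$, where it becomes the $\gamma$-braiding. This is the required graded naturality. Naturality of $\mathbb A(Y)$ follows in the same way from the interchange law. ∎

**Lemma 4.2.** *There is an isomorphism*
$$\mathrm{Hom}_{\mathbb A(\Gamma)}(\Sigma,\Sigma')\cong\mathbb V(\overline\Sigma\circ\Sigma'),\qquad[M,v]\mapsto\mathbb V\big((\mathrm{id}_{\overline\Sigma}\circ M)*(\mathrm{id}_S\sqcup\eta)\big)v.$$

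*Proof.* By Lemma 1.1, 2-morphisms $S\sqcup\Sigma\Rightarrow\Sigma'$ correspond bijectively, and naturally in $S$, to morphisms $y:S\to\overline\Sigma\circ\Sigma'$ of $\mathcal S$. Under this bijection, (4.1) identifies $[y,v]$ with $[\mathrm{id},\mathbb V(y)v]$. So $v\mapsto[\mathrm{id},v]$ is inverse to the stated map. ∎

### 4.2. Graded ETQFT

**Theorem 4.1.** *Every local graded TQFT is the restriction of a graded ETQFT.*

*Proof.* Completion of graded linear categories is a symmetric monoidal 2-functor. Moreover, a fully faithful graded functor becomes an equivalence after completion if its image *dominates*, meaning that every identity of the target is a sum of composites through objects of the image. Both facts are in [D17, Section E.3]. By Lemma 4.1, it suffices to check the two conditions for $\iota$ and $\mu$.

By Lemma 4.2, the assignment $\Sigma\mapsto\mathbb V(\Sigma)$, $[M,v]\mapsto\mathbb V(M)(v\otimes-)$ embeds $\mathbb A(\varnothing)$ fully faithfully in the graded category of finite-dimensional graded vector spaces. The empty surface maps to $\Bbbk$. So $\iota$ is fully faithful and its image dominates. This description also shows that the restriction of $\mathbb A$ to $\mathcal S$ is $\mathbb V$.

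For $\Sigma_1\sqcup\Sigma_2$, use the disjoint union of the adjunctions for $\Sigma_1$ and $\Sigma_2$. Lemma 4.2 then identifies the action of $\mu$ on morphisms with the monoidal structure map
$$\mathbb V(\overline{\Sigma_1}\circ\Sigma_1')\otimes\mathbb V(\overline{\Sigma_2}\circ\Sigma_2')\to\mathbb V\big((\overline{\Sigma_1}\circ\Sigma_1')\sqcup(\overline{\Sigma_2}\circ\Sigma_2')\big).$$
This map is invertible, so $\mu$ is fully faithful.

Finally, let $\Sigma:\varnothing\to\Gamma_1\sqcup\Gamma_2$. Changing the Lagrangian gives an isomorphic object, so we may assume that $\Sigma$ is a disjoint union of connected 1-morphisms. Apply Lemma 1.2(2) to the identity of each component with non-empty boundary. The resulting relations hold in $\mathbb A$, by Lemma 4.2 and locality of $\mathbb V$.

Hence $\mathrm{id}_\Sigma$ is a combination of composites through disjoint unions of discs and closed surfaces. After reordering components, these objects lie in the image of $\mu$. So the image of $\mu$ dominates. ∎

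*Proof of (3) ⇒ (1) in Theorem A.* Since $nm=\lambda\neq0$, we have $m\neq0$. The composite of $\mathcal S\to\mathcal E$ with $\omega$ is a local graded TQFT $\mathbb V$ that extends $\mathrm{CGP}^m$.

Let $F_n$ be the TQFT whose state space on $\Sigma$ has as a basis the maps $\pi_0(\Sigma)\to\{1,\dots,n\}$. The matrix entries of a cobordism $M$ count the maps $\pi_0(M)\to\{1,\dots,n\}$ with prescribed restrictions to the boundary. Then $F_n$ extends $n^{b_0}$, and it takes the same value on all connected cobordisms between two given surfaces.

So $\mathbb V\otimes F_n$ is local and extends $\mathrm{CGP}^{nm}$. Theorem 4.1 applies. ∎

## 5. Characterization of the normalizations

In this chapter we show that no other normalization extends, and we give an example. The implication (1) ⇒ (2) of Theorem A holds by restriction, so only one implication remains.

### 5.1. Necessity

*Proof of (2) ⇒ (3) in Theorem A.* Let $\mathbb V$ be any graded TQFT extending $\mathrm{CGP}^\lambda$.

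Suppose first that $m=0$. By Lemma 3.1, $\tau(x^j)=m^{j-1}\kappa^j$ for $j\ge1$. The closures of these powers are connected. So the categorical trace of $\mathbb V(x)^j$ is $\lambda\kappa\neq0$ for $j=1$, and it is zero for $j\ge2$.

This trace has the form $\sum_\alpha s_\alpha\alpha^j$, where $\alpha$ runs over the non-zero eigenvalues of $\mathbb V(x)$ and $s_\alpha\in\Bbbk$ are the signed multiplicities. By the Vandermonde determinant, vanishing for all $j\geq2$ forces every $s_\alpha$ to be zero. This contradicts the value at $j=1$. Hence $m\neq0$.

Put $q:=\lambda/m$. By Lemma 3.2(1), for every $r\ge1$, the morphisms $\beta^{\sqcup r}$ and $\beta'^{\sqcup r}$ are equal in $\mathcal E$ to combinations of connected cobordisms. For a partition $\pi$ of $\{1,\dots,n\}$, use these combinations on each block to define
$$y_\pi:\varnothing\to\mathbb S_P^{\sqcup n},\qquad y'_\pi:\mathbb S_P^{\sqcup n}\to\varnothing.$$

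Every term of $y'_{\pi'}y_\pi$ has $|\pi\vee\pi'|$ components, where $\pi\vee\pi'$ is the finest common coarsening and $|\cdot|$ counts blocks. In $\mathcal E$, this composite equals $(\beta'\beta)^n=(m\kappa)^n$. Therefore
$$\mathbb V(y'_{\pi'}y_\pi)=(m\kappa)^n\,q^{|\pi\vee\pi'|}.$$

Counting colorings of blocks according to which blocks share a color gives the polynomial identity
$$q^{|\pi\vee\pi'|}=\sum_{\pi''\ge\pi,\pi'}q(q-1)\cdots(q-|\pi''|+1).$$
It factors the matrix $(q^{|\pi\vee\pi'|})$ as a unitriangular matrix, times a diagonal matrix, times the transpose of the first.

Suppose that $q$ is not the image in $\Bbbk$ of a non-negative integer. Then the diagonal matrix is invertible, so $(\dim_\Bbbk\mathbb V(\mathbb S_P))^n$ is at least the number of partitions of an $n$-element set. This fails for large $n$, since the Bell numbers grow faster than any exponential. So $q$ is the image of a non-negative integer, which is positive because $\lambda\ne0$. ∎

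### 5.2. An example

Let $\mathcal A$ be the semisimple modular category of quantum $\mathfrak{sl}_2$ at level 4 over $\mathbb C$. It has five simple objects and is graded by parity. Take $G=\mathbb Z$, $Z=0$, and $X=\varnothing$. Let $\mathcal C_g$ be a copy of the part of $\mathcal A$ of parity $g$, and let $\mathrm t$ be the categorical trace.

The even simple objects have dimensions $1,2,1$ and twists $1,e^{2\pi i/3},1$. The odd part contributes zero to the Gauss sums. So $\Delta_\pm=2+4e^{\pm2\pi i/3}$ are the Gauss sums of $\mathcal A$, and $\mathcal D^2=12$. Taking $V=\mathbb 1$ gives $N_0(\mathbb 1)=6$, so $m=2$. Thus $\mathrm{CGP}_{\mathcal C}$ extends to no graded TQFT, while $\mathrm{CGP}^2$ extends to a graded ETQFT.

We claim that $\mathrm{CGP}^2$ is not the invariant of any relative modular $\mathbb Z$-category, even on manifolds with empty graph.

On the 3-torus, $\mathrm{CGP}_{\mathcal C}$ depends only on the cohomology class modulo 2. By (1.1), the sum of its eight values is the Reshetikhin–Turaev invariant of the 3-torus for $\mathcal A$, which is $5$. So the eight values of $\mathrm{CGP}^2$ add up to $10$. The seven values at non-zero classes are equal, by the action of $\mathrm{SL}_3(\mathbb Z)$.

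Now take a relative modular $\mathbb Z$-category. Its critical set is small, so it has an even generic index $g$. By [D17, Section 7.5], the state spaces of the tori with holonomies $(g,0)$ and $(g,1)$ are concentrated in degree zero and have dimension $|I_g|$. So the 3-tori with classes $(g,0,0)$ and $(g,1,0)$ both have invariant $|I_g|$. If this category had invariant $\mathrm{CGP}^2$, we would get $8|I_g|=10$, which is impossible.

Tensoring $\mathcal C$ with a relative modular category of unrolled quantum group modules, with the product grading, gives non-semisimple examples. Their index is again $2$, because encircling operators and stabilization coefficients are multiplicative.
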